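# A short proof that pseudo-free self-similar graph C\*-algebras are partial crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel and Starling proved that the C\*-algebra of a pseudo-free self-similar graph action is a partial crossed product of the continuous functions on the infinite path space by the universal group of the associated inverse semigroup. We prove this directly from the definitions. The algebraic step is a matching of the orbits of two free actions. The analytic step is one application of the C\*-identity.

## 1. Introduction

Let $(G,E,\varphi)$ be a self-similar action of a countable group on a finite graph without sources. Let $\mathcal S_{G,E}$ be its inverse semigroup, $\mathcal O_{G,E}$ its C\*-algebra, and $\Sigma_E$ the infinite path space. The definitions are recalled in Section 2. Exel and Starling proved the following results [ES, Theorems 3.3 and 4.4]. The second is their main theorem.

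**Theorem A.** *The inverse semigroup $\mathcal S_{G,E}$ is strongly $E^*$-unitary if and only if $(G,E,\varphi)$ is pseudo-free.*

**Theorem B.** *If $(G,E,\varphi)$ is pseudo-free, then the maps $\beta\xi\mapsto\alpha(g\xi)$, for $(\alpha,g,\beta)\in\mathcal S_{G,E}$, assemble to a partial action of the universal group $U(\mathcal S_{G,E})$ on $\Sigma_E$, and*
$$\mathcal O_{G,E}\cong C(\Sigma_E)\rtimes U(\mathcal S_{G,E}).$$

### The known proof

The proof in [ES] has five stages.

1. The graph is collapsed to one vertex. Pseudo-freeness becomes cancellativity of a Zappa–Szép product, which is a left Rees monoid [L].
2. A cancellative left Rees monoid embeds in a group. Lawson and Wallis prove this using HNN extensions and amalgamated free products [LW, Theorem 5.5]. They also record earlier embedding theorems of Cohn and von Karger.
3. Embeddability of the monoid makes its inverse hull strongly $E^*$-unitary (see [FK, Proposition 3.3], where this is credited to Margolis). The property is then transferred back to $E$, giving Theorem A.
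4. The algebra $\mathcal O_{G,E}$ is the C\*-algebra of the tight groupoid of $\mathcal S_{G,E}$, whose unit space is $\Sigma_E$ [EP]. This uses the theory of tight representations [E1].
5. That groupoid comes from a partial action, by Milan and Steinberg [MS, Theorem 5.3]. Its C\*-algebra is therefore a partial crossed product, by Abadie [A].

I know of no simpler proof in the literature. The recent ultragraph version [LR, Section 10] follows the same reduction to a self-similar group. One could shorten stages 1–3 by quoting Britton's lemma, but the difficulty would then lie in the normal form theorem for HNN extensions.

### What is new

The new contribution is a proof of both theorems that uses none of these five stages.

Section 3 replaces stages 1–3. We extend the maps "prefix the edge $e$" to permutations of a set, subject only to equivariance. Any such extension works, because the conclusion is read off at points where the permutations were prescribed. Thus we need no normal form or other information about the structure of the universal group.

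Section 4 replaces stages 4–5 by two mutually inverse homomorphisms. It uses no filters or groupoids, and only elementary C\*-algebra theory.

Some ingredients have familiar origins. The conjugacy of free actions with equally many orbits is the classical device behind permutation proofs of group embedding theorems; compare P. Hall [H]. Distinguishing group elements by evaluating at a base point is in the spirit of van der Waerden's trick. The partial action is the one defined in [MS] and [ES]. Identifying a partial crossed product through universal properties is a standard method; see [QR] and [E2].

## 2. Definitions

**Self-similar actions.** Let $E=(E^0,E^1,r,d)$ be a finite graph with $r^{-1}(x)\ne\emptyset$ for every vertex $x$. Let $E^*$ be the set of finite paths, including the vertices. The concatenation $\alpha\beta$ is defined when $d(\alpha)=r(\beta)$. Two paths are *incomparable* if neither is a prefix of the other. Write $\Sigma=\Sigma_E$, and let $Z(\alpha)$ be the set of infinite paths with prefix $\alpha$. These cylinders are nonempty and clopen, and they form a basis of the compact space $\Sigma$.

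The group $G$ acts on $E$ by automorphisms. The cocycle $g|_e=\varphi(g,e)\in G$ satisfies $(gh)|_e=g|_{he}\,h|_e$ and $g|_e\,x=gx$ for all edges $e$ and vertices $x$. As usual, the rules
$$g|_x=g,\qquad g(e\alpha)=(ge)(g|_e\,\alpha),\qquad g|_{e\alpha}=(g|_e)|_\alpha$$
extend the action and the cocycle to $E^*$. The middle rule also defines an action on $\Sigma$ by homeomorphisms. The triple $(G,E,\varphi)$ is *pseudo-free* if, for every edge $e$,
$$ge=e\ \text{ and }\ g|_e=1\quad\Longrightarrow\quad g=1 .$$

**The inverse semigroup.** The semigroup $\mathcal S=\mathcal S_{G,E}$ consists of $0$ and the triples $(\alpha,g,\beta)\in E^*\times G\times E^*$ with $d(\alpha)=g\,d(\beta)$. Its involution is $(\alpha,g,\beta)^*=(\beta,g^{-1},\alpha)$. The product $(\alpha,g,\beta)(\mu,h,\nu)$ is zero if $\beta$ and $\mu$ are incomparable. The other products of triples are determined by $(ab)^*=b^*a^*$ and
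$$(\alpha,g,\beta)(\beta\gamma,h,\nu)=(\alpha(g\gamma),\,g|_\gamma h,\,\nu).\tag{1}$$
The nonzero idempotents are the triples $(\alpha,1,\alpha)$.

A *prehomomorphism* is a map $c$ from $\mathcal S\setminus\{0\}$ to a group such that $c(ab)=c(a)c(b)$ whenever $ab\ne0$. It sends nonzero idempotents to $1$, so $c(a^*)=c(a)^{-1}$. It is *idempotent pure* if $c(a)=1$ only for idempotent $a$. The semigroup is *strongly $E^*$-unitary* if it has an idempotent pure prehomomorphism.

The group $U(\mathcal S)$ has generators $\sigma(a)$, for $a\neq0$, and relations $\sigma(a)\sigma(b)=\sigma(ab)$, for $ab\ne0$. Every prehomomorphism factors through $\sigma$. Hence $\sigma$ is idempotent pure as soon as some prehomomorphism is.

**The C\*-algebra.** The algebra $\mathcal O=\mathcal O_{G,E}$ is the universal C\*-algebra generated by mutually orthogonal projections $p_x$, partial isometries $s_e$, and a unitary representation $g\mapsto u_g$, subject to
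$$s_e^*s_e=p_{d(e)},\qquad p_x=\sum_{r(e)=x}s_es_e^*,\qquad u_gp_x=p_{gx}u_g,\qquad u_gs_e=s_{ge}u_{g|_e}.\tag{2}$$
As usual, the unit is $\sum_xp_x$. Put $s_x=p_x$ and $s_{e_1\cdots e_n}=s_{e_1}\cdots s_{e_n}$.

The projections $s_es_e^*$ sum to $1$, so they are orthogonal. Also $s_e=p_{r(e)}s_ep_{d(e)}$. By induction, $s_\beta^*s_\beta=p_{d(\beta)}$, and $s_\beta^*s_\mu=0$ for incomparable $\beta,\mu$.

We will use the following computation three times.

**Lemma 1.** *Let $A_\alpha$ $(\alpha\in E^*)$ and $B_g$ $(g\in G)$ be elements of a semigroup with involution. Suppose that $B_gB_h=B_{gh}$, that $B_g^*=B_{g^{-1}}$, and that*
$$A_\beta A_\gamma=A_{\beta\gamma},\qquad A_\beta^*A_{\beta\gamma}=A_\gamma,\qquad B_gA_\gamma=A_{g\gamma}B_{g|_\gamma}$$
*whenever $d(\beta)=r(\gamma)$. Then $(\alpha,g,\beta)\mapsto A_\alpha B_gA_\beta^*$ preserves the involution and all nonzero products.*

*Proof.* The involution is clearly preserved, so it suffices to check (1):
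$$A_\alpha B_gA_\beta^*\,A_{\beta\gamma}B_hA_\nu^*=A_\alpha B_gA_\gamma B_hA_\nu^*=A_{\alpha(g\gamma)}B_{g|_\gamma h}A_\nu^*.\qquad\square$$

Apply the lemma to the partial homeomorphisms $\xi\mapsto\alpha\xi$ and $\xi\mapsto g\xi$ of $\Sigma$, and then to the elements $s_\alpha,u_g$ of $\mathcal O$. For $a=(\alpha,g,\beta)$ we obtain
$$\theta_a\colon Z(\beta)\to Z(\alpha),\quad \beta\xi\mapsto\alpha(g\xi),\qquad\text{and}\qquad w_a=s_\alpha u_gs_\beta^* .$$
Let $\theta_0$ be the empty map and $w_0=0$. Then $\theta$ and $w$ preserve zero products too, since $Z(\beta)\cap Z(\mu)=\emptyset$ and $s_\beta^*s_\mu=0$ for incomparable $\beta,\mu$.

## 3. Proof of Theorem A

Suppose that $(G,E,\varphi)$ is pseudo-free. Let $\mathbb N=\{0,1,2,\dots\}$, and let $G$ act on
$$\Omega=E^*\times G\times\mathbb N\qquad\text{by}\qquad g(\alpha,h,n)=(g\alpha,\,g|_\alpha h,\,n).$$

This action is free. Indeed, suppose $g\alpha=\alpha$ and $g|_\alpha=1$. If $\alpha$ is a vertex, then $g=g|_\alpha=1$. If $\alpha=e\beta$, then $ge=e$, $g|_e\,\beta=\beta$ and $(g|_e)|_\beta=1$. Induction on length gives $g|_e=1$, and pseudo-freeness gives $g=1$.

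**Lemma 2.** *There are permutations $\tau_e$ of $\Omega$, for $e\in E^1$, such that*
$$g\,\tau_e=\tau_{ge}\,g|_e\quad(g\in G),\qquad \tau_e(\alpha,h,0)=(e\alpha,h,0)\quad\text{whenever } r(\alpha)=d(e).$$

*Proof.* Consider two actions of $G$ on $E^1\times\Omega$:
$$g\star(e,\omega)=(ge,\,g|_e\,\omega),\qquad g\cdot(e,\omega)=(ge,\,g\omega).$$
The second is free because the action on $\Omega$ is free. The first is also free: if $g\star(e,\omega)=(e,\omega)$, then $ge=e$ and $g|_e=1$, so $g=1$.

Define a partial injection of $E^1\times\Omega$ by
$$T\big(e,(\alpha,h,0)\big)=\big(e,(e\alpha,h,0)\big),\qquad r(\alpha)=d(e).$$
Its domain is $\star$-invariant. The rules for $g(e\alpha)$ and $g|_{e\alpha}$ say exactly that
$$T(g\star z)=g\cdot T(z).\tag{3}$$

We extend $T$ over one edge orbit $Ge$ at a time. The points of $Ge\times\Omega$ outside the domain of $T$ form a countably infinite family of $\star$-orbits. This is because $\Omega$ is countable, the action preserves the coordinate $n$, and no level $n\ge1$ has been used. For the same reason, the points of $Ge\times\Omega$ outside the range of $T$ form a countably infinite family of orbits of the second action.

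Each orbit in either family meets $\{e\}\times\Omega$. Choose representatives $(e,\omega_i)_{i\in\mathbb N}$ for the first family and $(e,\omega_i')_{i\in\mathbb N}$ for the second, and put
$$T\big(g\star(e,\omega_i)\big)=g\cdot(e,\omega'_i)\qquad(g\in G,\ i\in\mathbb N).$$
Since both actions are free, this is a well-defined bijection between the two complements.

Now $T$ is a permutation of $E^1\times\Omega$ that satisfies (3) and preserves the first coordinate. Write $T(e,\omega)=(e,\tau_e\omega)$. Then each $\tau_e$ is a permutation with the prescribed values, and (3) reads $\tau_{ge}\,g|_e=g\,\tau_e$. $\square$

Put $\tau_x=\mathrm{id}$ for vertices $x$, and $\tau_{e_1\cdots e_n}=\tau_{e_1}\cdots\tau_{e_n}$. By induction, $g\,\tau_\gamma=\tau_{g\gamma}\,g|_\gamma$ for every path $\gamma$. Lemma 1, applied in $\operatorname{Sym}(\Omega)$ with inversion as the involution, shows that
$$c(\alpha,g,\beta)=\tau_\alpha\,g\,\tau_\beta^{-1}$$
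is a prehomomorphism. This permutation acts on the point $(\beta,1,0)$ as follows:
$$(\beta,1,0)\ \overset{\tau_\beta^{-1}}{\longmapsto}\ (d(\beta),1,0)\ \overset{g}{\longmapsto}\ (d(\alpha),g,0)\ \overset{\tau_\alpha}{\longmapsto}\ (\alpha,g,0).$$
So $c(\alpha,g,\beta)=\mathrm{id}$ forces $\alpha=\beta$ and $g=1$. Thus $c$ is idempotent pure.

Conversely, let $c$ be any idempotent pure prehomomorphism, and suppose $ge=e$ and $g|_e=1$. Then $g$ fixes $x=r(e)$, and
$$(x,g,x)(e,1,d(e))=(e,1,d(e)).$$
Hence $c(x,g,x)=1$, so $(x,g,x)$ is idempotent and $g=1$. $\blacksquare$

## 4. Proof of Theorem B

Write $U=U(\mathcal S)$. By Theorem A, $\sigma$ is idempotent pure. Therefore
$$\sigma(a)=\sigma(b)\quad\Longrightarrow\quad ab^*\text{ and }a^*b\text{ are idempotents, possibly zero.}\tag{4}$$

### The partial action

If $\sigma(a)=\sigma(b)$, then $\theta_a\theta_b^{-1}=\theta_{ab^*}$ is a restriction of the identity, by (4). So $\theta_a$ and $\theta_b$ agree where both are defined. For $k\in U$ we may therefore put
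$$\Theta_k=\bigcup_{\sigma(a)=k}\theta_a,\qquad D_k=\bigcup_{\sigma(a)=k}\operatorname{ran}\theta_a .$$
The sets $D_k$ are open, and $\Theta_k\colon D_{k^{-1}}\to D_k$ is continuous with inverse $\Theta_{k^{-1}}$. We have $\Theta_1=\mathrm{id}_\Sigma$. Also $\Theta_{kl}$ extends $\Theta_k\Theta_l$, because $\theta_a\theta_b=\theta_{ab}$. This is the partial action of Theorem B and of [ES].

By definition, $\mathcal C=C(\Sigma)\rtimes U$ is the enveloping C\*-algebra of the algebraic direct sum $\mathcal C_{\rm alg}=\bigoplus_{k\in U} C_0(D_k)\delta_k$, with operations
$$(f\delta_k)(f'\delta_l)=f\,(f'\circ\Theta_k^{-1})\,\delta_{kl},\qquad (f\delta_k)^*=(\bar f\circ\Theta_k)\,\delta_{k^{-1}} .$$
All functions are extended by zero, and we identify $C(\Sigma)$ with $C(\Sigma)\delta_1$. In particular,
$$(f\delta_k)^*(f\delta_k)=|f\circ\Theta_k|^2,\tag{5}$$
so $\|f\delta_k\|\le\|f\|_\infty$.

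Put $v_0=0$, and $v_a=1_{\operatorname{ran}\theta_a}\,\delta_{\sigma(a)}$ for $a\neq0$. The coefficient of $v_av_b$ is the indicator function of $\operatorname{ran}(\theta_a\theta_b)$. The coefficient of $v_a^*$ is the indicator function of $\operatorname{dom}\theta_a$. Hence
$$v_av_b=v_{ab},\qquad v_a^*=v_{a^*}.$$
We show that $w_a\leftrightarrow v_a$ gives the required isomorphism.

### The map $\mathcal O\to\mathcal C$

Define
$$\tilde p_x=v_{(x,1,x)},\qquad \tilde s_e=v_{(e,1,d(e))},\qquad \tilde u_g=\sum_{x\in E^0}v_{(gx,g,x)} .$$
The $\tilde p_x=1_{Z(x)}$ are orthogonal projections with sum $1$. We have $\tilde s_e^*\tilde s_e=\tilde p_{d(e)}$ and $\tilde s_e\tilde s_e^*=1_{Z(e)}$. So the $\tilde s_e$ are partial isometries, and the first two relations in (2) hold.

In each of the following products, where $y$ is a vertex, only one summand of $\tilde u_g$ contributes. By (1),
$$\tilde u_g\,v_{(\alpha,h,\beta)}=v_{(g\alpha,\,g|_\alpha h,\,\beta)},\qquad v_{(\alpha,h,y)}\,\tilde u_g=v_{(\alpha,\,hg,\,g^{-1}y)}.$$
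It follows that
$$\tilde u_g\tilde u_h=\tilde u_{gh},\qquad \tilde u_g\tilde p_x=v_{(gx,g,x)}=\tilde p_{gx}\tilde u_g,\qquad \tilde u_g\tilde s_e=v_{(ge,\,g|_e,\,d(e))}=\tilde s_{ge}\tilde u_{g|_e}.$$
Also $\tilde u_1=1$ and $\tilde u_g^*=\tilde u_{g^{-1}}$. The universal property of $\mathcal O$ now gives a \*-homomorphism $\Phi\colon\mathcal O\to\mathcal C$ sending $p_x,s_e,u_g$ to $\tilde p_x,\tilde s_e,\tilde u_g$. For $a=(\alpha,g,\beta)$,
$$\Phi(w_a)=v_{(\alpha,1,d(\alpha))}\,\tilde u_g\,v_{(d(\beta),1,\beta)}=v_a .$$

### The map $\mathcal C\to\mathcal O$

By (2), the projections $q_\alpha=s_\alpha s_\alpha^*$ satisfy $q_\alpha=\sum_{r(e)=d(\alpha)}q_{\alpha e}$. So those with $|\alpha|=n$ sum to $1$ and are orthogonal. The assignments $1_{Z(\alpha)}\mapsto q_\alpha$, for $|\alpha|=n$, therefore define compatible \*-homomorphisms on an increasing sequence of finite-dimensional subalgebras of $C(\Sigma)$. These subalgebras have dense union, so we obtain a \*-homomorphism
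$$\pi\colon C(\Sigma)\to\mathcal O,\qquad \pi(v_\varepsilon)=w_\varepsilon\ \text{ for every idempotent }\varepsilon\in\mathcal S .$$

Fix $k\in U$. Given finitely many $a_i\in\sigma^{-1}(k)$ and scalars $\lambda_i$, write
$$f\delta_k=\sum_i\lambda_iv_{a_i},\qquad W=\sum_i\lambda_iw_{a_i}.$$
Every $a_i^*a_j$ is idempotent by (4). Using (5), we get
$$W^*W=\sum_{i,j}\bar\lambda_i\lambda_j\,w_{a_i^*a_j}=\pi\Big(\sum_{i,j}\bar\lambda_i\lambda_j\,v_{a_i^*a_j}\Big)=\pi\big(|f\circ\Theta_k|^2\big).$$
The C\*-identity gives $\|W\|\le\|f\|_\infty$. Thus $v_a\mapsto w_a$ extends to a well-defined linear map on $\operatorname{span}\{v_a:\sigma(a)=k\}$, and this map is contractive for the supremum norm.

This span is dense in $C_0(D_k)\delta_k$. Indeed, the identity $v_\varepsilon v_a=v_{\varepsilon a}$, for idempotent $\varepsilon$, shows that its space of coefficient functions is stable under multiplication by every $1_{Z(\alpha)}$. The closure of that space is therefore an ideal of $C(\Sigma)$. Its common zero set is $\Sigma\setminus D_k$, so it equals $C_0(D_k)$.

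Extending by continuity on each summand gives a linear map $\Psi\colon\mathcal C_{\rm alg}\to\mathcal O$ with $\Psi(v_a)=w_a$. It preserves products and adjoints of the $v_a$, since both $v$ and $w$ preserve the operations of $\mathcal S$. The operations between summands of $\mathcal C_{\rm alg}$ are continuous for the supremum norms, so $\Psi$ is a \*-homomorphism. It therefore extends to the enveloping C\*-algebra $\mathcal C$.

### Conclusion

The $v_a$ span a dense subspace of $\mathcal C$. The $w_a$ generate $\mathcal O$, because they include the $p_x$ and $s_e$, and $u_g=\sum_xw_{(gx,g,x)}$. Since $\Phi(w_a)=v_a$ and $\Psi(v_a)=w_a$, the maps $\Phi$ and $\Psi$ are mutually inverse. $\blacksquare$

## 5. Remarks on the hypotheses

1. The paper [ES] also assumes that $E$ has no sinks. We did not use this.
2. Countability of $G$ was used only to count orbits in Lemma 2. For uncountable $G$, replace $\mathbb N$ by a set of cardinality $|G|$ with a distinguished element $0$. Both families of orbits then have cardinality $|G|$. So Theorems A and B hold for every discrete group.
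3. Section 4 uses only that $\sigma$ is an idempotent pure prehomomorphism. It proves $\mathcal O_{G,E}\cong C(\Sigma_E)\rtimes H$ for every such prehomomorphism into a group $H$.
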